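\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DM}{DM}

\title{A motivic count of best stable configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

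\begin{document}
\maketitle

\begin{abstract}
Joyce proved that, in characteristic zero, the {\it best stable
configurations\/} of a semistable object in an abelian category form a
space of Euler characteristic one. We lift this to motives. Weighted by
a sign and an explicit power of the Lefschetz motive, the space has
class $1$ in the Grothendieck ring of rational Chow motives. This holds
over every perfect field, and with the general linear group replaced by
any connected reductive group. We also lift the related identities for
improvements, refinements and indecomposables.

In Joyce's setting the identity comes from an {\it isomorphism\/} of
motives, which computes the sign-twisted motive of the variety of
maximal tori destabilizing an unstable vector. In the Grothendieck ring
of varieties the identity is false, and no other weights of the same
kind repair it.
\end{abstract}

\section{Introduction}
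\label{s1}

Let $X$ be a semistable object in an abelian category. A {\it stable
configuration\/} of $X$, in the sense of Joyce \cite{J1,J3}, breaks $X$
into its stable factors $\sigma_i$. These are indexed by a finite poset
$(I,\preceq)$, whose downward closed subsets give subobjects of $X$. The
configuration is {\it best\/} if no relation can be removed from
$\preceq$. Write $\cB(X)$ for the space of best stable configurations,
up to relabelling of $I$. The central identity of \cite{J3} is
\begin{equation}
\chi\bigl(\cB(X)\bigr)=1,
\label{eq1}
\end{equation}
over an algebraically closed field of characteristic zero
\cite[Cor.~5.10 \& Th.~5.11]{J3}. With similar counts of improvements
and refinements, it gives universal identities among six families of
constructible functions. These describe semistable, indecomposable and
stable configurations, either best or arbitrary.

The proofs depend on $\chi(\mathbb A^n)=1$. Joyce points out in
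\cite[\S 8]{J3} that the identities fail for the stack functions of the
actual loci, and he replaces these by `virtual' classes, defined so that
the identities hold. We show that the actual loci do satisfy motivic
identities, once each configuration has the right weight.

For $c\in\cB(X)$, let $d(c)$ be the number of unordered pairs $\{i,j\}$
which are {\it incomparable\/} in $I$ and have $\sigma_i\cong\sigma_j$.
Let $\sgn$ be the rank one local system spanned by the formal product
$\prod(e_i-e_j)$ over these pairs. Our main result, Theorem \ref{main},
says that
\begin{equation}
\int_{\cB(X)}\sgn\cdot\,\LL^{-d}=1
\label{eq2}
\end{equation}
in the Grothendieck ring of rational Chow motives, over any perfect
field. In characteristic zero its Euler characteristic is \eqref{eq1}.
Over $\F_q$ it reads $\sum_c\pm q^{-d(c)}=1$, summed over the
Frobenius-invariant configurations. We prove \eqref{eq2} for a point of
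any affine variety with an action of a connected reductive group, where
posets become polyhedral cones. So it applies to Artin stacks with good
moduli spaces, and to GIT semistable loci in all characteristics.

One can ask for more in two ways. The first is to turn \eqref{eq2} into
an isomorphism. Theorem \ref{iso} does this for modules in any
characteristic, and for all groups over algebraically closed fields of
characteristic zero. We do not know how to do it for general groups in
characteristic $p$. The second is to prove \eqref{eq2} for Joyce's stack
functions, that is, in the Grothendieck ring of varieties. Theorem
\ref{false} shows that this is impossible.

Here is the earlier work closest to ours. Reineke \cite{Rei} and
Mozgovoy and Reineke \cite{MR} related the numbers of stable and
semistable quiver representations over finite fields. Behrend and Ronagh
\cite{BR} gave a new account of virtual indecomposables, and Bu,
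Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK} extended Joyce's theory of
them to general stacks. Filtrations indexed by cones, and a general form
of substitution of filtrations, appear in Halpern-Leistner \cite{HL} and
in Bu, Halpern-Leistner, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BHIK}. We
know of no earlier count of best configurations beyond Euler
characteristics, or beyond abelian categories.

Joyce proves \eqref{eq1} by removing stable subobjects. We use instead
the optimal cocharacters of Kempf \cite{Kem}, Kirwan \cite{Kir} and Ness
\cite{Nes}. The key step is Theorem \ref{tori}. Over $\F_q$ it says that
the signed number of rational maximal tori destabilizing an unstable
vector is $q^N$, where $N$ is the number of positive roots. For the zero
vector this is the signed form of Steinberg's count of maximal tori
\cite[\S 14]{Ste}, \cite[\S 3.4]{Car}. The theorem is a fibrewise
counterpart of the comparison between $G$- and $T$-semistable loci due
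to Ellingsrud and Str\o mme \cite{ES} and Brion \cite{Bri}, from which
the role of the sign character is familiar. For quivers, compare also
the motivic Manschot--Pioline--Sen formula of \cite{RSW}.

Section \ref{s2} collects background, and \S\ref{s3} defines
configurations for reductive groups. We prove the theorem on tori in
\S\ref{s4} and the main identities in \S\ref{s5}. Section \ref{s6}
treats indecomposables and the inverse identities, and \S\ref{s7} gives
the counterexample for stack functions.

\section{Background material}
\label{s2}

Throughout, $K$ is a perfect field of any characteristic.

\subsection{Motives}
\label{s21}

For a $K$-variety $Y$, let $\DM_c(Y)$ be the category of constructible
rational motives on $Y$, as in Cisinski and D\'eglise
\cite[\S 14--\S 15]{CD}, and $\MM(Y)$ its Grothendieck ring. For
$p:Y\to\Spec K$ and $\phi\in\MM(Y)$ put $\int_Y\phi=p_!\phi\in\MM(K)$.
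Write $\Q\langle n\rangle=\Q(-n)[-2n]$, and
$\LL=[\Q\langle 1\rangle]=\int_{\mathbb A^1}1$. The ring $\MM(K)$ is the
Grothendieck ring of rational Chow motives \cite{Bon}. The $\ell$-adic
realization \cite{CD2} turns $\int_Y$ into an Euler characteristic or,
for finite $K$, into a sum of Frobenius traces over $Y(K)$.

We use the following standard facts. For the first three see \cite{CD},
and for the last see \cite{Ros}.
\begin{itemize}
\item[(M1)] The functors $f_!$ satisfy base change and the projection
formula. Closed subvarieties give localization triangles. Pullback by a
finite universal homeomorphism is an equivalence.
\item[(M2)] A class in $\MM(Y)$ is zero if it is zero at every point of
$Y$ with values in a perfect field. An object of $\DM_c(Y)$ is zero if
it is zero at every geometric point. These follow from continuity,
separatedness and noetherian induction.
\item[(M3)] Local systems of $\Q$-vector spaces with finite monodromy
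define {\it Artin motives}, compatibly with tensor products, pullback
and finite \'etale pushforward. Over a field, identities between their
classes can be checked on Galois characters.
\item[(M4)] A homogeneous space of a smooth connected unipotent
$K$-group is an affine space over $K$.
\end{itemize}

A {\it constructible set\/} will mean a Galois-stable constructible
subset of $Y(\bar K)$, and a {\it constructible map\/} one whose graph
is such a set. Piecewise, the graph maps to the source by a finite
universal homeomorphism. So by (M1), pushforwards and integrals make
sense in this generality, and by (M2) a pushforward can be computed
fibre by fibre. When doing so we allow $K$ to be replaced by a perfect
extension. The sets and maps that we integrate over are constructible by
Chevalley's theorem.

\subsection{Reductive groups and instability}
\label{s22}

Let $G$ be a connected reductive $K$-group and $V$ a finite-dimensional
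representation. Points, subgroups and cocharacters are taken over
$\bar K$ unless we say otherwise, and subgroups have their reduced
structure. For a subtorus $S\subseteq G$ write
$\fa_S=X_*(S)\otimes\R$, and let $L_S$ be the centralizer of $S$. Let
$\Phi_S$ be the set of nonzero weights of $S$ on
$V\oplus\operatorname{Lie}G$.

A cocharacter $\la$ defines a parabolic subgroup
$P_\la=U_\la\rtimes L_\la$. Write $\lim\la x$ for
$\lim_{t\to 0}\la(t)x$. We use the same notation for rational
cocharacters, by clearing denominators. Every maximal torus of $P_\la$
contains a $U_\la$-conjugate of $\la$, and any two parabolic subgroups
share a maximal torus. The next theorem combines Richardson \cite{Ric},
Kempf \cite[Lem.~1.1, Th.~3.4 \& Cor.~3.5]{Kem} and
\cite[Th.~3.3]{BMRT}.

\begin{thm}
\label{git}
Let $x\in V(K)$, and let $O$ be the unique closed orbit in $\ov{Gx}$.
\begin{itemize}
\item[{\rm(a)}] The group $G_y^\circ$ is reductive for $y\in O$. There
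is an equivariant $K$-morphism $f:V\to E$ to a representation, with
$f^{-1}(0)=O$.
\item[{\rm(b)}] If $x\notin O$, there is a cocharacter $\la$ with
$\lim\la x\in O$ and $G_x\subseteq P_\la$.
\item[{\rm(c)}] If $\la$ is a cocharacter and $\lim\la x$ exists and
lies in $Gx$, then it lies in $U_\la x$.
\end{itemize}
\end{thm}

Fix a faithful representation $F$ of $G$ over $K$. On each $\fa_S$ put
$(\la,\mu)=\sum\chi(\la)\chi(\mu)$, summed over the weights of $F$ with
multiplicity. These inner products are invariant under conjugation and
the Galois group. If $\la\ne 0$ grades $F=\bigoplus F_n$, then
$\prod_n(\det F_n)^n$ is a rational character of $L_\la$ inducing
$(\la,\cdot)$. For a connected reductive $H\subseteq L_\la$ containing
$\la$, let $H^\perp$ be the identity component of the kernel on $H$ of a
multiple of this character. It is reductive of codimension one in $H$,
with the same derived group.

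Let $v\ne 0$ be a vector in a representation $E$. For $\la\in\fa_S$ let
$m(\la)$ be the minimum of $\chi(\la)$ over the $S$-weights $\chi$
occurring in $v$. Then $m$ is concave, and $0\in\ov{Sv}$ if and only if
$m$ takes a positive value. In that case the rational polyhedron
$\{m\ge 1\}$ has a unique shortest vector. It is rational with $m=1$,
and we call it {\it $S$-optimal\/} for $v$.

For rational $\la$ with $m(\la)\ge 1$, write $v_1$ for the component of
$v$ of $\la$-weight~$1$. Moving $v$ by $P_\la$ does not change $m(\la)$,
and moving it by $U_\la$ does not change $v_1$. Here is the torus case
of the Kirwan--Ness criterion.

\begin{lem}
\label{KN}
A rational $\la\in\fa_S$ with $m(\la)\ge 1$ is $S$-optimal if and only
if\/ $0\notin\ov{S^\perp v_1}$.
\end{lem}

\begin{proof}
By Farkas' lemma, $\la$ is shortest if and only if $(\la,\cdot)$ is a
nonnegative combination of the weights of $v_1$. These weights all take
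the value $1$ on $\la$. So the condition says that their restrictions to
$\la^\perp$ have $0$ in their convex hull, that is,
$0\notin\ov{S^\perp v_1}$.
\end{proof}

\subsection{The variety of maximal tori}
\label{s23}

Write $\Tor(H)$ for the variety of maximal tori of a connected linear
$K$-group $H$. If $H$ is reductive, the product of the positive roots of
$T$ spans a line in the symmetric algebra of $X^*(T)\otimes\Q$,
independent of the choice of positive roots. These lines form a local
system $\sgn$ on $\Tor(H)$. For locally closed $Y\subseteq\Tor(H)$ put
\[
M(Y)=p_!(\sgn|_Y)\in\DM_c(K).
\]
We need the following form of Steinberg's formulae.

\begin{prop}
\label{stein}
Let $H$ be connected reductive with $N$ positive roots. Then
$M(\Tor H)\cong\Q\langle N\rangle$ and $\int_{\Tor H}1=\LL^{2N}$. For
each parabolic $K$-subgroup $P$, restriction $M(\Tor H)\to M(\Tor P)$ is
an isomorphism.
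\end{prop}

\begin{proof}
First let $K=\bar K$. Choose a maximal torus $T$ in a Borel subgroup
$B\subseteq P$, with Weyl group $W$. Then $H/T\to\Tor H$ is a
$W$-torsor, and $H/T\to H/B$ is an $\mathbb A^N$-bundle. So $M(\Tor H)$
is the sign-isotypic summand of the compactly supported motive of $H/T$,
which is a direct sum of objects $\Q\langle n\rangle$. Such sums form a
category equivalent to graded vector spaces, so we may compute in
$\ell$-adic cohomology.

Now $H^*(H/T)=H^*(H/B)$ is the coinvariant algebra of $W$. The trivial
character occurs only in degree $0$. The sign character occurs only in
the top degree $2N$, which is spanned by the cycle class of the fibre
$B/T$. By Poincar\'e duality the sign part of $H^*_c(H/T)$ is a line in
degree $2N$, and it restricts nontrivially to
$B/T=\Tor B\cong\mathbb A^N$. This proves the first two claims, and the
third for $P=B$. If $P=U\rtimes L$ with $T\subseteq L$, then
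$\Tor P=U\times\Tor L$ and $\Tor B=U\times\Tor(B\cap L)$. So
$M(\Tor P)\to M(\Tor B)$ is an isomorphism too, and the third claim
follows.

For general $K$ the third claim follows from (M2). The motive
$M(\Tor H)\langle-N\rangle$ becomes $\Q$ over a finite extension, so it
is an Artin motive of rank one. The variety $Y$ of pairs $T\subset B$ is
a finite \'etale cover of $\Tor H$ over $K$, which trivializes $\sgn$.
Hence the realization of $M(\Tor H)$ is a summand of
$H_c^{2N}(Y_{\bar K})=\Q_\ell(-N)$, and the Artin motive is trivial. For
the constant sheaf, argue in the same way with $H^{4N}_c$.
\end{proof}

\section{Configurations for reductive groups}
\label{s3}

\subsection{Basic definitions}
\label{s31}

\begin{dfn}
A {\it cone\/} in $G$ is a pair $(S,C)$, where $S$ is a subtorus and
$C\subseteq\fa_S$ is a closed rational polyhedral cone with nonempty
interior. The dual cone $C^\vee$ contains no line. Let $V_C$ be the sum
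of the weight spaces of $V$ with weights in $C^\vee$, and $V_C^+$ the
sum of those with weights in $C^\vee\setminus 0$. Call $C$
{\it admissible\/} if $C^\vee$ is generated by elements of $\Phi_S$.

Let $U_C$ be the product of the root subgroups, for a maximal torus
containing $S$, whose $S$-weights lie in $C^\vee\setminus 0$. It is a
connected unipotent group normalized by $L_S$, so it does not depend on
the maximal torus. It preserves $V_C$ and acts trivially on $V_C/V_C^+$.
Call $(S,C)$ {\it equivalent\/} to its conjugates by $U_C$.
\end{dfn}

We write $g\cdot(S,C)$ for conjugation, and $(R,B)\subseteq(S,C)$ if
$R\subseteq S$ and $B\subseteq C$. In the latter case, sorting the roots
by whether they vanish on $R$ gives
\begin{equation}
U_C\subseteq U_B\,U_{C+\fa_R},\qquad U_{C+\fa_R}\subseteq L_R.
\label{eq3}
\end{equation}
Suppose $u\in U_B$, and $R$ and $uRu^{-1}$ lie in one torus. The
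commutators of $u$ with $R$ lie both in this torus and in $U_B$, so
$u\in L_R\cap U_B=1$. Thus $U_B$ acts freely on the class of $(R,B)$,
and {\it a torus contains at most one member of each class}.

\begin{dfn}
A {\it configuration\/} of $x\in V$ is an equivalence class $c$ of cones
$(S,C)$ with $x\in V_C$. Its {\it graded point\/} $x_S$ is the weight
zero component of $x$. Conjugating the representative by $u\in U_C$
replaces $x_S$ by $ux_S$. Put
\[
H_c=G_{x_S}^\circ,\qquad h(c)=\dim(U_C\cap H_c).
\]
Call $c$ {\it indecomposable\/} if $S$ is a maximal torus of $H_c$, and
{\it stable\/} if in addition $Gx_S$ is closed.

We say $c$ {\it refines\/} $b$ if they have representatives
$(S,C)\supseteq(R,B)$. By \eqref{eq3}, every representative of $c$ then
contains exactly one representative of $b$, so refinement is transitive.
An {\it improvement\/} is a refinement with $S=R$. A configuration is
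{\it best\/} if it has no improvement except itself. Write $\cB(x)$ for
the set of best stable configurations of $x$, and $\cB(x/b)$ for those
refining $b$.
\end{dfn}

Each cone $C$ lies in a smallest admissible cone, which has the same
$U_C$ and $V_C$. So best configurations are admissible, and every
configuration has a best improvement. Being stable or indecomposable is
unchanged by improvement.

The classes conjugate to a given $(S,C)$ form the variety
$G/N_G(S,C)U_C$, and the configurations of $x$ form a closed subset. The
torus of a stable configuration is the identity component of the kernel
of a subset of $\Phi_T$, for a maximal torus $T$. Hence only finitely
many conjugacy classes occur in $\cB(x)$, and for $x\in V(K)$ it is a
constructible set. The lattices $X^*(S)$ form a local system on it with
finite monodromy. By (M4), a configuration defined over $K$ has a
representative defined over $K$. The Galois group may act nontrivially
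on its cone.

\begin{dfn}
Let $c$ be a stable configuration refining $b$, with representatives
$(S,C)\supseteq(R,B)$. Then $H_c$ is reductive with maximal torus $S$,
and its roots lie in $\Phi_S$. Consider the pairs $\pm\beta$ of roots of
$H_c$ which take both positive and negative values on $C$, but not on
$B$. Let $d(c/b)$ be their number, and $\sgn(c/b)$ the line spanned by
the product of one root from each pair. The {\it weight\/} of $c$ over
$b$ is
\[
w(c/b)=\sgn(c/b)\,\LL^{-d(c/b)}.
\]
When $R=1$ we write $d(c)$, $\sgn(c)$ and $w(c)$.
\end{dfn}

For stable $c$, the group $U_C\cap H_c$ is the product of the root
subgroups of $H_c$ with roots in $C^\vee$. So $h(c)$ is the number of
these roots, and $h(c)+d(c)$ is the number of positive roots of $H_c$.

\subsection{Examples}
\label{s32}

\begin{ex}
\label{modules}
Let $X$ be a finite-dimensional module over an algebra with $r$
generators. Take $G=\GL(X)$ and $V=\End(X)^r$, and let $x$ be the action
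of the generators. For a decomposition $X=\bigoplus_{i\in I}X_i$ into
nonzero subspaces, let $S=\mathbb G_m^I$. The weights in $\Phi_S$ are
the $e_i-e_j$, so the admissible cones are
$C=\{\la:\la_i\ge\la_j\text{ for }i\preceq j\}$, where $\preceq$ is a
partial order. We have $x\in V_C$ if and only if
$\bigoplus_{i\in J}X_i$ is a submodule for each downward closed $J$. The
class of $(S,C)$ remembers exactly these submodules, which make up an
$(I,\preceq)$-configuration in the sense of \cite[\S 4]{J1}. Refinements
and improvements are those of \cite{J1}.

The graded point is the direct sum of the factors $\sigma_i$, and
$h(c)=\sum_{i\prec j}\dim\Hom(\sigma_j,\sigma_i)$. The torus of a stable
configuration is always of the form $\mathbb G_m^I$, and stability means
that all $\sigma_i$ are simple. The roots of $H_c$ are then the
$e_i-e_j$ with $\sigma_i\cong\sigma_j$, so $w$ is the weight in
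\eqref{eq2}.

This covers a $\tau$-semistable object $X$ as in \cite[\S 5.3]{J3}. The
semistable objects with the same value of $\tau$, together with $0$,
form a Hom-finite abelian category of finite length. In it, the
subquotients of the $X^{\oplus n}$ form a category equivalent to the
modules over a finite-dimensional algebra \cite[Prop.~2.14]{Del}. Joyce
labels his configurations by $I$, so his space is an $|I|!$-fold cover
of ours, and its Euler characteristic in characteristic zero is
$|I|!\,\chi(\cB(x))$.
\end{ex}

\begin{ex}
Take $X=\F_q[t]/(t^2)\oplus\F_q[t]/(t)$. There are $q^2$ decompositions
of $X$ into indecomposables. Each gives a best stable configuration with
$d=2$ and sign $+1$. Two other families occur, in which one factor lies
below, or above, two incomparable factors. Each is parametrized by
unordered pairs of distinct points of $\mathbb A^1$, and has $d=1$. Each
has $\binom q2$ pairs of rational points, with sign $+1$, and
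$\binom q2$ conjugate pairs, with sign $-1$. So $\cB(X)$ has $3q^2-2q$
rational points, and their total weight is $1$.
\end{ex}

\begin{ex}
Let $\mathfrak X$ be an Artin stack of finite type over $K$, with affine
diagonal and a good moduli space. The fibre of the moduli map through a
$K$-point has the form $[Y/\GL_n]$ with $Y$ affine, by
\cite[Cor.~1.7 \& \S 2.2]{AHR}. The fibres of a GIT quotient
$Y^{\rm ss}\to Y^{\rm ss}/\!/G$ are also affine, in any characteristic.
An equivariant closed embedding in a representation brings either case
to the situation of \S\ref{s31}. A configuration defines a morphism from
the toric stack $[\Spec\bar K[C^\vee\cap X^*(S)]/S]$ to the stack, so it
is a cone filtration as in \cite{HL,BHIK}. Some hypothesis on the stack
is needed for \eqref{eq2}, since the open point of
$[\mathbb P^1/\mathbb G_m]$ degenerates in two ways, each of weight~$1$.
\end{ex}

\subsection{Stable and best configurations}
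\label{s33}

\begin{lem}
\label{stable}
A configuration $(S,C)$ is stable if and only if every cocharacter $\la$
of $L_S$ for which $\lim\la x_S$ exists lies in $S$. The set $\cB(x)$ is
nonempty.
\end{lem}

\begin{proof}
Suppose $(S,C)$ is stable. Then $\lim\la x_S$ lies in $Gx_S$, so its
stabilizer has rank $\dim S$. This stabilizer contains the torus
generated by $S$ and $\la$, so $\la$ lies in $S$. Conversely, the
condition implies that $S$ is a maximal torus of $G_{x_S}$. If $Gx_S$
were not closed, Theorem \ref{git}(b) would give $\la$ with
$S\subseteq P_\la$ and $\lim\la x_S\notin Gx_S$. Some $U_\la$-conjugate
of $\la$ commutes with $S$, and it violates the condition.

For the last part, take a configuration with $\dim S$ maximal. If it is
not stable, choose $\la$ violating the condition, and a cocharacter
$\mu$ in the interior of $C$. All nonzero weights of $x$ under the
larger torus generated by $S$ and $\la$ are positive on $n\mu+\la$ for
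$n\gg 0$. This contradicts maximality. Now pass to a best improvement.
\end{proof}

For a ray $\rho\subseteq C^\vee$, let $U_\rho$ be the group attached to
the half-space $\rho^\vee$. Let $x_\rho$ be the sum of the components of
$x$ with weights in $\rho$, including zero. The group
$U_\rho\cap G_{x_S}$ is connected, as $S$ contracts it to the identity.
It is the centralizer in $U_C\cap H_c$ of the subtorus on which $\rho$
vanishes. Decomposing the Lie algebra of $U_C\cap H_c$ into weight
spaces gives
\begin{equation}
h(c)=\textstyle\sum_{\rho\subseteq C^\vee}\dim(U_\rho\cap H_c).
\label{eq4}
\end{equation}

Let $\rho$ be an extremal ray of $C^\vee$. Taking limits under a
cocharacter in the relative interior of the facet $C\cap\rho^\perp$
gives a homomorphism $u\mapsto u_\rho$ from $U_C$ to $U_\rho$, with
$(ux)_\rho=u_\rho x_\rho$. We say $c$ is {\it split at\/} $\rho$ if
$x_\rho\in U_\rho x_S$. This does not depend on the representative. The
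next lemma extends Joyce's criterion \cite[Th.~6.10]{J1}.

\begin{lem}
\label{split}
Let $c=(S,C)$ be admissible, and $J$ a set of extremal rays of $C^\vee$.
Let $C_J$ be dual to the elements of $\Phi_S\cap C^\vee$ lying on no ray
in $J$. The improvements of $c$ with cone $C_J$ exist if and only if $c$
is split at all $\rho\in J$, and they then form a torsor under
$\prod_{\rho\in J}(U_\rho\cap H_c)$. Moreover $c$ is best if and only if
it is split at no extremal ray.
\end{lem}

\begin{proof}
The improvements of $c$ with cone $C'\supseteq C$ are the
$u\cdot(S,C')$, for $u\in U_C/U_{C'}$ with $u^{-1}x\in V_{C'}$. As the
rays in $J$ are extremal, none lies in $C_J^\vee$. So
$u\mapsto(u_\rho)$ identifies $U_C/U_{C_J}$ with
$\prod_{\rho\in J}U_\rho$, and $u^{-1}x\in V_{C_J}$ if and only if
$x_\rho=u_\rho x_S$ for all $\rho\in J$. This proves the first claim,
and shows that a best configuration is nowhere split. Conversely, if
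$u\cdot(S,C')$ is an improvement with $C'\ne C$, then some extremal ray
$\rho$ of $C^\vee$ is not in $C'^\vee$. Then $(u^{-1}x)_\rho=x_S$, so
$c$ is split at $\rho$.
\end{proof}

\begin{lem}
\label{closed}
Suppose $Gx$ is closed. Then every best configuration of $x$ has
$C=\fa_S$, and every configuration has $x\in U_Cx_S$. In particular
$\cB(x)=\Tor(G_x^\circ)$.
\end{lem}

\begin{proof}
Let $\rho$ be an extremal ray of $C^\vee$. Choose a cocharacter $\mu$ in
the relative interior of $C\cap\rho^\perp$ on which no element of
$\Phi_S$ outside $\pm\rho$ vanishes, and a cocharacter $\nu$ positive on
$\rho$. For $n\gg 0$ the cocharacter $\la=n\mu+\nu$ is interior to $C$,
and $U_\la=U_\mu\rtimes U_\rho$. By Theorem \ref{git}(c) we have
$x\in U_\la x_S$. Taking the limit under $\mu$ gives
$x_\rho\in U_\rho x_S$. So by Lemma \ref{split}, a best configuration
has $C^\vee=0$. For any $(S,C)$, a best improvement $u\cdot(S,\fa_S)$
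gives $u^{-1}x=x_S$.
\end{proof}

\section{Counting destabilizing tori}
\label{s4}

Let $H$ be a connected reductive $K$-group with $N$ positive roots, $E$
a representation and $v\in E(K)$. Define
\[
\cT(H,v)=\bigl\{T\in\Tor H:0\in\ov{Tv}\bigr\},\qquad
\Omega(H,v)=\Tor H\setminus\cT(H,v).
\]
The set $\cT(H,v)$ is closed, since the null cone of a torus is closed.
It is empty if $0\notin\ov{Hv}$. Otherwise the Hilbert--Mumford
criterion says that it is nonempty, and we can compute its motive.

\begin{thm}
\label{tori}
If\/ $0\in\ov{Hv}$ then $M(\Omega(H,v))=0$. Equivalently, restriction
gives an isomorphism
\[
\Q\langle N\rangle\cong M(\Tor H)\longrightarrow M\bigl(\cT(H,v)\bigr).
\]
\end{thm}

\begin{proof}
By (M2) we may suppose $K=\bar K$. We argue by induction on $\dim H$,
over all algebraically closed fields at once. If $v=0$ then $\Omega$ is
empty, and this includes the case $\dim H=0$. So let $v\ne 0$, and write
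$\cT=\cT(H,v)$.

\smallskip\noindent{\bf Step 1.} {\it Stratifying $\cT$.}
Fix a maximal torus $T$ with Weyl group $W$. For rational
$\la\in\fa_T$, let $E_{\la\ge 1}$ be the sum of the weight spaces of
$\la$-weight at least $1$. Let $E(\la)$ be the set of nonzero vectors
whose $T$-optimal cocharacter is $\la$. The optimal cocharacter depends
only on the set of weights of a vector, so only finitely many $E(\la)$
are nonempty, and we consider only these.

The union of $0$ and the $E(\la)$ with $|\la|\le a$ is closed, being a
finite union of subspaces $E_{\la\ge 1}$. The same holds for $|\la|<a$.
In the difference of these two sets each $E(\la)$ with $|\la|=a$ is cut
out by $E_{\la\ge 1}$, so it is closed, and hence also open. Pull this
back to $H/T$ and divide by $W$. We find that $\cT$ is stratified by the
locally closed subvarieties
\[
\cT_\la=\bigl\{g\in H/N_{L_\la}(T):g^{-1}v\in E(\la)\bigr\},
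\]
for $\la$ modulo $W$. Each has a morphism $\cT_\la\to H/P_\la$.

\smallskip\noindent{\bf Step 2.} {\it The fibres.}
Consider the fibre over a geometric point $gP_\la$, and put $e=g^{-1}v$.
It is empty unless $e\in E_{\la\ge 1}$. In that case Lemma \ref{KN}
identifies it with
\[
U_\la\times\Omega(L_\la^\perp,e_1)\subseteq U_\la\times\Tor(L_\la)
=\Tor(P_\la),
\]
and $\sgn$ restricts to the sign local system of $L_\la^\perp$. If
$0\in\ov{L_\la^\perp e_1}$, the fibre has $M=0$ by induction. Otherwise
it consists of all maximal tori of $gP_\la g^{-1}$, and we call it
{\it full}.

\smallskip\noindent{\bf Step 3.} {\it Exactly one fibre is full.}
The set $\cT$ is nonempty by Theorem \ref{git}(b). Among the optimal
cocharacters of its members choose one, $\mu$, of least length. Each
maximal torus of $P_\mu$ contains a $U_\mu$-conjugate of $\mu$. This has
$m=1$ and the same length, so it is optimal. Thus $\Tor(P_\mu)$ is a
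full fibre. It remains full over extension fields. There is no other,
because distinct fibres are disjoint, while any two parabolic subgroups
share a maximal torus.

\smallskip
By (M1), (M2) and Steps 1--3 we have $M(\cT\setminus\Tor P_\mu)=0$. So
the second arrow in
$M(\Tor H)\to M(\cT)\to M(\Tor P_\mu)$ is an isomorphism. The composite
is an isomorphism by Proposition \ref{stein}, and the theorem follows.
\end{proof}

\section{Motivic identities}
\label{s5}

Fix $G,V$ as in \S\ref{s22} and $x\in V(K)$.

\subsection{Best improvements}
\label{s51}

For a finite Galois set $J$ put
$\ep(J)=(-1)^{|J|}[\Lambda^{|J|}\Q^J]$. Its character at a Galois
element $\gamma$ is $(-1)^{|J/\gamma|}$, where $J/\gamma$ is the set of
orbits. The next theorem lifts \cite[Th.s 5.2 \& 6.3]{J3}. Joyce removes
relations one at a time in a fixed order, which the Galois group need
not preserve. We use instead the M\"obius function calculation familiar
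from meet-distributive lattices \cite{Ede}.

\begin{thm}
\label{improve}
Let $b$ be a configuration of $x$ defined over $K$. Then
\begin{equation}
\int_{\{\text{\rm best improvements $c$ of $b$}\}}\LL^{h(c)-h(b)}=1.
\label{eq5}
\end{equation}
If $c=(S,C)$ is an admissible configuration defined over $K$, then
\begin{equation}
\int_{(J,c')}\ep(J)\,\LL^{h(c')-h(c)}=
\begin{cases}1,&\text{$c$ is best,}\\ 0,&\text{otherwise.}\end{cases}
\label{eq6}
\end{equation}
Here $J$ runs over sets of extremal rays of $C^\vee$, and $c'$ over
improvements of $c$ with cone $C_J$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of extremal rays at which $c$ is split. By Lemma
\ref{split}, \eqref{eq4} and (M4), the $c'$ with cone $C_J$ form an
affine space of dimension $h(c)-h(c')$ if $J\subseteq\Sigma$, and do not
exist otherwise. So the left side of \eqref{eq6} is
$\int_{J\subseteq\Sigma}\ep(J)$. Its character at $\gamma$ is the
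alternating sum over subsets of $\Sigma/\gamma$, which is $1$ for empty
$\Sigma$ and $0$ otherwise. This proves \eqref{eq6}.

For \eqref{eq5} we may suppose $b=(S,B)$ is admissible. Substitute
\eqref{eq6} for the condition that $c$ is best. The left side of
\eqref{eq5} becomes the integral of $\ep(J)\LL^{h(c')-h(b)}$ over
triples $(c,J,c')$, with $c$ any admissible improvement of $b$. Fix
$c'$, with cone $C'$. Then $c$ is determined by its cone $C$, where
$B\subseteq C\subseteq C'$. So the integral of $\ep(J)$ over the fibre
at $c'$ has character
\begin{equation}
\gamma\longmapsto\sum_{B\subseteq C\subseteq C'}n(C,C'),\qquad
n(C,C')=\sum_{J:\,C_J=C'}(-1)^{|J/\gamma|},
\label{eq7}
\end{equation}
where only $\gamma$-stable admissible $C$ and $\gamma$-stable $J$ are
allowed.

For $\gamma$-stable admissible cones $C\subseteq C''$, we have
$C_J\subseteq C''$ if and only if $J$ consists of extremal rays of
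$C^\vee$ not in $C''^\vee$. Such rays exist unless $C=C''$. Hence
$\sum_{C'\subseteq C''}n(C,C')$ is $1$ for $C=C''$ and $0$ otherwise.
Thus $n$ is the M\"obius function of the finite poset of $\gamma$-stable
admissible cones. So \eqref{eq7} is $1$ for $C'=B$ and $0$ otherwise,
and only $c'=b$ contributes.
\end{proof}

\subsection{Refinements and subconfigurations}
\label{s52}

Let $b=(R,B)$ be a configuration of $x$ defined over $K$, with graded
point $y=x_R\in V^R$. Write $\cB_R(y)$ for the set of best stable
configurations of $y$ for the action of $L_R$ on $V^R$, and $w_R$ for
their weights. Each has $R\subseteq S$ and $\fa_R\subseteq C$. For such
cones $U_C\subseteq L_R$ and $V_C\subseteq V^R$. By Lemmas \ref{stable}
and \ref{split}, being stable and being best then mean the same for
$L_R$ as for $G$.

\begin{prop}
\label{subst}
There is a surjective constructible map $\cB(x/b)\to\cB_R(y)$,
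$c\mapsto c_1$. The integral of $w(c/b)$ over the fibre at $c_1$ is
$w_R(c_1)$.
\end{prop}

\begin{proof}
Represent $c\in\cB(x/b)$ by $u\cdot(S,C)$, with $u\in U_B$ and
$(S,C)\supseteq(R,B)$. Put $C_1=C+\fa_R$. Since $(u^{-1}x)_R=y$, the
cone $(S,C_1)$ defines a configuration $c_1$ of $y$. It is independent
of choices by \eqref{eq3}, and it is stable. The cone $C_1^\vee$ is the
face of $C^\vee$ which vanishes at an interior point of $B$. So its
extremal rays are extremal in $C^\vee$, and at these rays $c$ and $c_1$
have the same splitting condition. Thus $c_1$ is best.

Now fix $c_1=(S,C_1)\in\cB_R(y)$. Let $C_0\subseteq\fa_S$ be dual to the
set of
\begin{equation}
\chi\in\Phi_S\quad\text{with}\quad\chi\in C_1^\vee\quad\text{or}\quad
\chi|_R\in B^\vee\setminus 0.
\label{eq8}
\end{equation}
Then $B\subseteq C_0\subseteq C_1$. For $\la$ interior to $B$ and
$\nu\in C_1$ we have $n\la+\nu\in C_0$ when $n\gg 0$. Hence $C_0$ has
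nonempty interior and $C_0+\fa_R=C_1$. It follows that \eqref{eq8} lists
all of $\Phi_S\cap C_0^\vee$, so
\[
U_{C_0}=U_BU_{C_1},\qquad V_{C_0}=V_B^+\oplus V_{C_1}.
\]
Thus $c_0=(S,C_0)$ is a stable configuration of $x$.

We claim that the fibre at $c_1$ is the set of best improvements of
$c_0$, which is nonempty. Such an improvement is $ul\cdot(S,C)$, with
$u\in U_B$, $l\in U_{C_1}$ and $C\supseteq C_0$. It refines $b$. Its
image $l\cdot(S,C+\fa_R)$ is an improvement of $c_1$, and so equals
$c_1$. Conversely, a member of the fibre has the form $ul\cdot(S,C)$,
with $C$ admissible, $B\subseteq C$ and $C+\fa_R=C_1$. Every element of
$\Phi_S\cap C^\vee$ then satisfies \eqref{eq8}, so $C\supseteq C_0$.
This proves the claim.

Finally, consider the pairs of roots counted by $d(c/b)$. Those
vanishing on $R$ are roots of $H_c\cap L_R$, and are exactly the pairs
defining $w_R(c_1)$. Each of the others has a unique member which is
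nonnegative on $B$. These members are the roots in
$C_0^\vee\setminus C^\vee$. Their product is Galois-invariant, and their
number is $h(c_0)-h(c)$. Hence
$w(c/b)=w_R(c_1)\,\LL^{h(c)-h(c_0)}$, and \eqref{eq5} completes the
proof.
\end{proof}

With Lemma \ref{stable}, this shows that every configuration has a best
stable refinement.

\subsection{Best stable configurations}
\label{s53}

We can now prove the main theorem. By Example \ref{modules}, taking
Euler characteristics for modules in characteristic zero gives the
identities of \cite[Th.s 5.11 \& 5.12]{J3}.

\begin{thm}
\label{main}
Let $G$ be a connected reductive group over a perfect field $K$, let $V$
be a representation, and let $x\in V(K)$. Then
\begin{equation}
\int_{\cB(x)}\sgn(c)\,\LL^{-d(c)}=1\qquad\text{in }\MM(K).
\label{eq9}
\end{equation}
More generally, for each configuration $b$ of $x$ defined over $K$,
\begin{equation}
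\int_{\cB(x/b)}\sgn(c/b)\,\LL^{-d(c/b)}=1.
\label{eq10}
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{subst}, \eqref{eq10} follows from \eqref{eq9} for
$L_R$ acting on $V^R$. If $Gx$ is closed, \eqref{eq9} follows from Lemma
\ref{closed} and Proposition \ref{stein}.

So suppose $Gx$ is not closed. Take $O$ and $f:V\to E$ as in Theorem
\ref{git}(a), and put $v=f(x)\ne 0$. The function $m$ and the word
`optimal' will refer to $v$. Let $\la\ne 0$ be a rational cocharacter
for which $\lim\la x$ exists. Write $[\la]$ for the configuration whose
torus is the image of $\la$ and whose cone is $\R_{\ge 0}\la$. Its
graded point $\lim\la x$ lies in $O$ if and only if $m(\la)>0$. No root
takes both signs on a ray, so $w(c/[\la])=w(c)$.

\smallskip\noindent{\bf Step 1.} {\it Each $c=(S,C)\in\cB(x)$ has an
$S$-optimal cocharacter $\la_c$, which lies in $C$.}
The set $\{m>0\}\subseteq\fa_S$ is open and convex. It meets the
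interior of $C$, because $x_S\in O$. Let $\la$ be a rational point of
$C$ with $m(\la)>0$. Then $c$ refines $[\la]$, and by Proposition
\ref{subst}, $(S,C+\R\la)$ is a best configuration of $\lim\la x\in O$.
Lemma \ref{closed} gives $C+\R\la=\fa_S$, so $\la$ is interior to $C$.
Rational points are dense in the boundary of $C$. Hence $\{m>0\}$ misses
the boundary, and so lies in $C$. This proves the claim.

We have $U_C\subseteq P_\la$ for all rational $\la\in C$, so changing
the representative of $c$ does not change $m$ on $C$. Thus
$\pi(c)=[\la_c]$ is well defined. The $\la_c$ lie in finitely many
conjugacy classes, and $\pi$ is a constructible map.

\smallskip\noindent{\bf Step 2.} {\it The integral of $w$ over a fibre
of $\pi$ is $0$ or $1$.}
Let $b=[\la]$ be in the image of $\pi$, with $m(\la)=1$, and put
$y=\lim\la x\in O$. The group $H=G_y^\circ\cap L_\la$ is connected
reductive, say with $N$ positive roots. By Lemma \ref{closed}, the set
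$\cB_R(y)$ of Proposition \ref{subst} is $\Tor H=\Tor H^\perp$, and its
weight is $\sgn\cdot\,\LL^{-N}$.

Represent $c\in\cB(x/b)$ by $u\cdot(S,C)$, with $u\in U_\la$ and
$\la\in C$, so that $c_1=S$. Then $\pi(c)=b$ if and only if $\la$ is
$S$-optimal for $u^{-1}v$. As $(u^{-1}v)_1=v_1$, Lemma \ref{KN} shows
that this holds if and only if $c_1\in\Omega(H^\perp,v_1)$. Proposition
\ref{subst} now gives
\[
\int_{\pi^{-1}(b)}w=\LL^{-N}\bigl[M\bigl(\Omega(H^\perp,v_1)\bigr)\bigr].
\]
If $0\in\ov{H^\perp v_1}$, this is $0$ by Theorem \ref{tori}, and
$\Omega\ne\Tor H$. Otherwise $\Omega=\Tor H$, and it is $1$ by
Proposition \ref{stein}. Since $c\mapsto c_1$ is surjective, the second
case occurs exactly when $\pi(c)=b$ for all $c\in\cB(x/b)$. Call such a
$b$ {\it full}.

\smallskip\noindent{\bf Step 3.} {\it Exactly one $b$ is full.}
Choose $c\in\cB(x)$ with $|\la_c|$ least. If $c'\in\cB(x)$ refines
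$[\la_c]$, its cone contains a conjugate of $\la_c$ with $m=1$. By
minimality this conjugate is $\la_{c'}$. So $[\la_c]$ is full.

Suppose $[\la]$ and $[\mu]$ are both full. As $P_\la$ and $P_\mu$ share
a maximal torus, we may choose commuting representatives. They generate
a torus $R$, and $(R,\R_{\ge 0}\la+\R_{\ge 0}\mu)$ is a configuration of
$x$. A best stable refinement $c$ of it refines both $[\la]$ and
$[\mu]$, so $[\la]=\pi(c)=[\mu]$.

\smallskip
The full configuration is defined over $K$ by uniqueness, and it remains
the only one over extension fields. So $\pi_!w$ is $1$ at one $K$-point
and $0$ elsewhere. This proves \eqref{eq9}.
\end{proof}

By (M2) the theorem also holds in families. That is, the pushforward of
$w$ from $\{(x,c):c\in\cB(x)\}$ to $V$ is $1\in\MM(V)$.

\subsection{An isomorphism of motives}
\label{s54}

The exponent $d(c)$ varies over $\cB(x)$. The next theorem absorbs it
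into the geometry of a single affine variety, and so lifts \eqref{eq9},
multiplied by $\LL^N$, to an isomorphism.

\begin{thm}
\label{iso}
In Theorem \ref{main}, suppose there is an equivariant $K$-morphism
$r:\ov{Gx}\to O$ which is the identity on the closed orbit $O$. Put
$y=r(x)$ and $H=G_y^\circ$, with $N$ positive roots, and let
\[
\cT(x)=\bigl\{S\in\Tor H:y\in\ov{Sx}\bigr\}.
\]
Then there is a constructible surjection $\cT(x)\to\cB(x)$, whose fibre
at $c$ is an affine space of dimension $N-d(c)$, and which pulls
$\sgn(c)$ back to $\sgn$. Moreover
\[
M\bigl(\cT(x)\bigr)\cong\Q\langle N\rangle\qquad\text{in }\DM_c(K).
\]
Such an $r$ exists for all modules as in Example \ref{modules}. It
exists for all $G$ and $V$ if $K$ is algebraically closed of
characteristic zero.
\end{thm}

\begin{proof}
Let $S\in\cT(x)$, and let $C$ be dual to the weights of $x-y$. Then
$(S,C)$ is an admissible stable configuration with graded point $y$. For
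an extremal ray $\rho$ we have $x_\rho\ne y$. Also $r(x_\rho)=y$, as
$x_\rho\in\ov{Sx}$. So $x_\rho\notin O$, and $(S,C)$ is best by Lemma
\ref{split}. This defines the map.

Conversely let $c=(S,C)\in\cB(x)$. Applying $r$ to the limits
$\lim\la x$ for $\la\in C$ shows that $(S,C)$ is a configuration of $y$,
with graded point $r(x_S)=x_S$. By Lemma \ref{closed}, $y\in U_Cx_S$. So
$c$ has representatives with graded point $y$, and they form a torsor
under $U_C\cap H$, of dimension $h(c)=N-d(c)$. Such a representative has
$S\in\cT(x)$. Since it is best, $x_\rho\ne y$ for each extremal ray
$\rho$, so $C$ is dual to the weights of $x-y$. This identifies the
fibre. The pairs of roots not counted by $d(c)$ have canonical members
in $C^\vee$, so the two signs agree.

Now $\cT(x)=\cT(H,x-y)$ is nonempty, so $0\in\ov{H(x-y)}$, and Theorem
\ref{tori} gives the isomorphism.

Over an algebraically closed field of characteristic zero, Luna's slice
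theorem \cite{Lun} gives $\ov{Gx}\cong G\times^{G_y}Y$ for $y\in O$, and
we take $r$ to be the projection. For a module $X$, let
$A\subseteq\End(X)$ be the algebra generated by $x$. As $K$ is perfect,
Wedderburn's theorem gives an algebra section of
$A\to A/\operatorname{rad}A$. Let $s:A\to A$ be the composite of the
projection and the section. The points of $\ov{Gx}$ are homomorphisms
$\phi:A\to\End(X)$ with the same composition factors as $X$, and $O$
consists of the semisimple ones. Take $r(\phi)=\phi\circ s$.
\end{proof}

\section{Indecomposables, and inverting the identities}
\label{s6}

It remains to treat indecomposables, and to recover stability from
semistability, as in \cite[\S 5.2, \S 6.2 \& \S 6.4]{J3}.

Call a subtorus $S$ a {\it flat\/} if $\fa_S$ is an intersection of
hyperplanes $\chi^\perp$, $\chi\in\Phi_T$, for a maximal torus
$T\supseteq S$. Maximal tori of stabilizers are flats. A {\it chamber\/}
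of $x$ is a configuration $(S,C)$ such that $S$ is a flat and $C$ is the
closure of a chamber of the arrangement defined by $\Phi_S$. For modules
these are the filtrations by submodules. Put
\[
\ep(S)=(-1)^{\dim S}\bigl[\det(X^*(S)\otimes\Q)\bigr],
\]
which has character $\gamma\mapsto(-1)^{\dim\fa_S^\gamma}$. For flats
$R\subseteq S$, let $\mu(R,S)$ be the sum over $k$ of $(-1)^k$ times the
class of the finite set of chains of flats
$R=S_0\subsetneq\cdots\subsetneq S_k=S$.

For a flat $R\subseteq G_x$, let $\delta_{\rm si}(R)$ be $1$ if the
configuration $(R,\fa_R)$ is indecomposable and $0$ otherwise. Define
$\delta_{\rm st}(R)$ in the same way for stability. Put
$e(R)=\dim(G_x\cap L_R)$. Let $D(R)$ be the integral of $\ep(S)$ over
all chambers $(S,C)$ of $x$ for the action of $L_R$ on $V^R$.

\begin{thm}
\label{invert}
Let $R\subseteq G_x$ be a flat defined over $K$. Integrating over flats
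$S$ with $R\subseteq S\subseteq G_x$, we have
\begin{align}
\LL^{e(R)}&=\int_S\LL^{e(S)}\delta_{\rm si}(S),&
\LL^{e(R)}\delta_{\rm si}(R)&=\int_S\mu(R,S)\,\LL^{e(S)},
\label{eq11}\\
D(R)&=\int_S\ep(S)\,\delta_{\rm st}(S),&
\ep(R)\,\delta_{\rm st}(R)&=\int_S\mu(R,S)\,D(S).
\label{eq12}
\end{align}
\end{thm}

\begin{proof}
In each line the second identity follows from the first, by isolating
the term $S=R$ and substituting repeatedly. For the first identities we
may replace $G,V$ by $L_R,V^R$, using Lemma \ref{stable}. Put
$H=G_x^\circ$. All its maximal tori now contain $R$.

Let $U$ be the unipotent radical of $H$. The fibres of
$\Tor H\to\Tor(H/U)$ are homogeneous under $U$. By (M4) and Proposition
\ref{stein}, the class of $\Tor H$ is therefore $\LL^{\dim\Tor H}$. As
$\dim\Tor H=e(R)-e(S)$ for $S\in\Tor H$, this gives \eqref{eq11}.

If $b$ is a chamber, no element of $\Phi_S$ takes both signs on its
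cone, so $w(c/b)=w(c)$ for $c=(S,C)\in\cB(x/b)$. Insert \eqref{eq10}
into the definition of $D(R)$, and integrate first over $b$. The
chambers refined by $c$ correspond to the faces of the arrangement of
$\Phi_S$ lying in $C$. So the inner integral has character
$\gamma\mapsto\chi_c(C^\gamma)$, the compactly supported Euler
characteristic of a closed cone. If $C\ne\fa_S$, averaging gives a
nonzero $\gamma$-invariant element of $C^\vee$ and a $\gamma$-invariant
interior point of $C$. Then $C^\gamma$ is not a linear subspace, and
$\chi_c(C^\gamma)=0$. Hence $D(R)$ is the integral of $\ep(S)w(c)$ over
those $c\in\cB(x)$ with $C=\fa_S$.

If $Gx$ is not closed there are no such $c$, and both sides of the
first identity in \eqref{eq12} vanish. Otherwise $H$ is reductive, say
with $N$ positive roots. On $\Tor H$ the local systems $\det X^*(S)$ and
$\sgn$ have the same geometric monodromy, so $\ep(S)=\eta\cdot\sgn$ with
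$\eta\in\MM(K)$. By Proposition \ref{stein},
\[
D(R)=\eta\,\LL^{-N}\int_{\Tor H}1=\eta\,\LL^N=\int_{\Tor H}\ep(S).
\qedhere
\]
\end{proof}

For quiver representations over finite fields, the value of $D$ was
found by Reineke \cite[Lem.~3.4]{Rei}, and it underlies the formula of
\cite{MR}. Theorem \ref{invert}, applied to graded points, passes
between arbitrary configurations and indecomposable ones, and expresses
stability through arbitrary ones. Theorem \ref{main} goes back from
stable to arbitrary, and Theorem \ref{improve} adds or removes the
condition of being best. So all six of Joyce's families are linked by
motivic identities.

\section{Failure for stack functions}
\label{s7}

Equation \eqref{eq9} makes sense in the localized Grothendieck ring of
varieties, if we read $\sgn$ as the class of the associated double cover
minus $1$. We show that it is false there, and that no other combination
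of $1$ and $\sgn$ with Laurent polynomial coefficients works. The
obstruction is a conic without rational points. For related phenomena
see Koll\'ar \cite{Kol} and Ekedahl \cite{Eke}.

\begin{thm}
\label{false}
Let $K$ have characteristic zero, and let $A$ be a quaternion division
algebra over $K$. Regard $X=A$ as a module over the free algebra on two
generators, acting by the standard generators of $A$. Then $d=1$ on
$\cB(X)$. Let $\widetilde\cB(X)$ be the double cover of labelled
configurations. There are no $a,b\in\Q[\LL^{\pm 1}]$ with
\[
a\,[\cB(X)]+b\,[\widetilde\cB(X)]=1\qquad\text{in }
K_0({\rm Var}_K)\otimes_{\mathbb Z[\LL]}\Q(\LL).
\]
\end{thm}

\begin{proof}
Over $\bar K$, the module $X$ is the sum of two copies of a simple
module. Its simple submodules are parametrized by a conic $Q$ over $K$,
all of whose closed points have even degree. The best stable
configurations are the unordered pairs of distinct points of $Q$. So
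\[
[\cB(X)]=[\mathbb P^2]-[Q],\qquad
[\widetilde\cB(X)]=[Q\times Q]-[Q]=\LL\,[Q].
\]

For a Chow motive $Z$ over $K$ with coefficients in $\F_2$, let
$r_i(Z)$ be the rank of the composition pairing
$\Hom(\LL^i,Z)\times\Hom(Z,\LL^i)\to\F_2$. The polynomial
$p(Z)=\sum_ir_i(Z)t^i$ is additive in direct sums, and twisting by $\LL$
multiplies it by $t$. By the projective bundle and blow-up formulae, $p$
respects the relations in Bittner's presentation \cite{Bit} of
$K_0({\rm Var}_K)$ by smooth projective varieties. So it defines an
additive map $p:K_0({\rm Var}_K)\to\mathbb Z[t]$ with $p(1)=1$ and
$p(\LL z)=t\,p(z)$. Every zero-cycle on $Q$ has even degree, so
$p([Q])=0$. The supposed identity now gives $a(t)(t^2+t+1)=1$, which is
impossible for a Laurent polynomial $a$.
\end{proof}

We may take $K=\mathbb C(\alpha,\beta)$ and $A=(\alpha,\beta)$. Then $X$
is a point of the moduli stack of complex representations of the quiver
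with two loops. An identity among Joyce's stack functions on this stack
would restrict to one in $K_0({\rm Var}_K)\otimes\Q$. So Theorem
\ref{main} does not lift to stack functions, even over $\mathbb C$.

\end{document}
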